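\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hil}{\mathsf{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Propagation of regularity for the BO equation]
{A short proof of the propagation of regularity for the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaza, Linares and Ponce showed that if an $H^{3/2}(\R)$ solution of the
Benjamin-Ono equation initially has $m$, or $m+1/2$, derivatives in $L^2$ on one
right half-line, then at later times it has them on every right half-line,
together with a local gain of half a derivative. We shall obtain their theorem
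from a single energy estimate, valid for every real order $s>3/2$. The proof uses
no induction, no Strichartz or previously known smoothing estimate, and no
fractional Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

We consider real valued solutions of the initial value problem (IVP) for the
Benjamin-Ono (BO) equation
\begin{equation}\label{bo}
\begin{cases}
\p_t u-\hil\p_x^2u+u\,\p_xu=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
Here $\hil$ is the Hilbert transform, the Fourier multiplier with symbol
$-i\sgn(\xi)$, so that $D_x=\hil\p_x$ has symbol $|\xi|$.

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on
internal waves in deep fluids. Its IVP is globally well posed in $H^r(\R)$ for
$r\ge 3/2$ by a theorem of Ponce \cite{Po}, and in fact for $r\ge0$, see
\cite{IoKe}, \cite{MoPi}. From this theory we need only the following.

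\begin{TA}[\cite{Po}]
For $u_0\in H^{3/2}(\R)$ the IVP \eqref{bo} has a global solution $u$, unique in
the class described in \cite{Po}. For each $T>0$ the map $u_0\mapsto u$ is
continuous from $H^{3/2}(\R)$ to $C([0,T]:H^{3/2}(\R))$. If $u_0\in H^r(\R)$ with
$r\ge3/2$, then $u\in C(\R:H^r(\R))$.
\end{TA}

For $\epsilon>0$ and $b\ge5\epsilon$ let $\chi_{\epsilon,b}$ be any smooth
nondecreasing function which vanishes on $(-\infty,\epsilon]$ and equals $1$ on
$[b,\infty)$. Our purpose is to give a simple proof of the main theorem of Isaza,
Linares and Ponce in \cite{ILP2}.

\begin{theorem}[\cite{ILP2}]\label{Th1}
Let $u$ be the solution in Theorem A with datum $u_0\in H^{3/2}(\R)$. Let
$x_0\in\R$ and let $m\ge2$ be an integer.

{\rm(i)} If $\p_x^mu_0\in L^2((x_0,\infty))$, then for all $v,T,\epsilon>0$ and
$b\ge5\epsilon$
\begin{equation}\label{int}
\begin{split}
&\sup_{0\le t\le T}\int(\p_x^mu(x,t))^2\,\chi_{\epsilon,b}(x-x_0+vt)\,dx\\
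&\quad+\int_0^T\!\!\int(D_x^{1/2}\p_x^mu(x,t))^2\,
\chi_{\epsilon,b}'(x-x_0+vt)\,dx\,dt\le c.
\end{split}
\end{equation}

{\rm(ii)} If $D_x^{1/2}(\p_x^mu_0\,\chi_{\epsilon,b}(\cdot-x_0))\in L^2(\R)$
whenever $b>5\epsilon>0$, then for all $v,T,\epsilon>0$ and $b\ge5\epsilon$
\begin{equation}\label{half}
\begin{split}
&\sup_{0\le t\le T}\int\big(D_x^{1/2}(\p_x^mu(x,t)\,
\chi_{\epsilon,b}(x-x_0+vt))\big)^2dx\\
&\quad+\int_0^T\!\!\int(\p_x^{m+1}u(x,t))^2\,
(\chi_{\epsilon,b}'\chi_{\epsilon,b})(x-x_0+vt)\,dx\,dt\le c.
\end{split}
\end{equation}
In both cases, for the given $u_0$, $x_0$ and $m$, one has
$c=c(T,\epsilon,b,v)<\infty$.
\end{theorem}

In \cite{ILP2} the hypothesis of (i) is also assumed in (ii). We shall not need it
there.

We shall measure regularity with the operators
\[
\Lambda^r=(1-\p_x)^r,\qquad
\widehat{\Lambda^rg}(\xi)=(1-i\xi)^r\,\widehat g(\xi),\qquad r\in\R,
\]
where the principal branch is taken. The quantity $\|g\|_{r,2}=\|\Lambda^rg\|_2$
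is the usual norm of $H^r(\R)$. The advantage over $(1-\p_x^2)^{r/2}$ is that
$\Lambda^rg(x)$ depends only on the values of $g$ to the right of $x$. We use one
weight $\phi$, together with $\eta=\sqrt{\phi'}$:
\begin{equation}\label{weights}
\phi(x)=e^{-1/x},\qquad \eta(x)=\frac1x\,e^{-1/(2x)}\qquad\text{for }x>0,
\end{equation}
and $\phi(x)=\eta(x)=0$ for $x\le0$. The two parts of Theorem \ref{Th1} follow
from the cases $s=m$ and $s=m+1/2$ of the next result.

\begin{theorem}\label{Th2}
Let $u$ be the solution in Theorem A with datum $u_0\in H^{3/2}(\R)$. Suppose that
$\Lambda^su_0\in L^2((0,\infty))$ for some real $s>3/2$. Then for all $v,T>0$ the
distribution $f(x,t)=(\Lambda^su)(x-vt,t)$ satisfies
\begin{equation}\label{main}
\sup_{0\le t\le T}\int_0^\infty\phi(x)\,f^2(x,t)\,dx
+\int_0^T\|\eta f(t)\|_{1/2,2}^2\,dt\le c.
\end{equation}
The constant depends only on $s,v,T$ and on bounds for
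$\sup_{[0,T]}\|u(t)\|_{3/2,2}$ and $\|\Lambda^su_0\|_{L^2((0,\infty))}$.
\end{theorem}

As in \cite{ILP2}, the argument extends to the generalized BO equation
\begin{equation}\label{gbo}
\p_tu-\hil\p_x^2u\pm u^k\p_xu=0,\qquad k\in\Z^+,
\end{equation}
on any time interval where its IVP is well posed.

\begin{theorem}\label{Th3}
Let $u\in C([0,T]:H^{3/2}(\R))$ solve \eqref{gbo}. Assume that all
$H^\infty(\R)$ data close to $u(0)$ in $H^{3/2}(\R)$ have solutions in
$C([0,T]:H^\infty(\R))$, and that these tend to $u$ in $C([0,T]:H^{3/2}(\R))$ as
the data tend to $u(0)$. Then Theorems \ref{Th1} and \ref{Th2} hold for $u$ on
$[0,T]$.
\end{theorem}

\begin{remark}
(a) This propagation of regularity was discovered in \cite{ILP1} for the
generalized Korteweg-de Vries equation. The proof for the BO equation in
\cite{ILP2} is an induction by half derivatives, alternating two energy estimates
with nested cut-off functions. It starts from the Strichartz and local smoothing
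estimates of \cite{Po}, and it relies on the commutator theorem of Baj\v sanski
and Coifman \cite{BaCo} and on the fractional Leibniz rule. Mendez \cite{Me1},
\cite{Me2} carried the induction over to other dispersions by means of the
commutator expansions of Ginibre and Velo \cite{GiVe}. Non-integer orders were
treated for related equations in \cite{KLPV}, \cite{FMR} and \cite{GaRi}, with
pseudo-differential calculus and the Kato-Ponce inequality \cite{KaPo}. None of
these estimates is assumed below.

(b) The induction in \cite{ILP2} controls two kinds of terms. The first are
errors with $s$ derivatives, located where the weight increases. Here they are
all bounded by $\|\eta f\|_2^2$, which is absorbed by the smoothing term of the
\emph{same} estimate. The second come from the nonlinearity, whose estimate calls
for regularity on a larger set than the one under study. With $\Lambda^s$ the
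nonlinear term is estimated on a half-line by the $H^s$ norm on that \emph{same}
half-line, and a monotone weight is an average of half-lines. These two
observations account for the simplification.

(c) The separate devices are known. The energy method with a monotone weight is
due to Kato \cite{Ka}. The moving weight is taken from \cite{ILP1}, and the use of
$\sqrt{\phi'}$ and of commutators with $\hil$ from \cite{ILP2}; Lemma \ref{L1} is
a compact form of the computation there (see also \cite{GiVe}). The operators
$\Lambda^r$ belong to the Wiener-Hopf theory of boundary value problems \cite{Es}.
In Lemma \ref{L2} we use the reflection of Hestenes \cite{He}, an elementary form
of the Kato-Ponce estimate, and the logarithmic inequality of Brezis and
Gallou\"et \cite{BrGa}, whose Gronwall argument we also follow. The last step in
the proof of Theorem \ref{Th1} is the usual separation of supports, as in
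\cite{KLPV}.
\end{remark}

Section 2 contains two lemmas, one for the dispersive term and one for the
nonlinear term. The theorems are proved in section 3.

\section{Preliminaries}

We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, $[A;B]=AB-BA$, and $(\cdot,\cdot)$
for the inner product of $L^2(\R)$. The functions in \eqref{weights} are smooth,
$0\le\phi\le1$, and both $\eta$ and $\phi'=\eta^2$ belong to $H^\infty(\R)$.

Multiplication by a smooth function which is bounded together with all its
derivatives is continuous on every $H^r(\R)$. Since
$1\le\delta|\xi|+c_\delta\langle\xi\rangle^{-2s}$, it follows that for any
$\delta>0$
\begin{equation}\label{interp}
\|\eta f\|_2^2\le\delta\,\|D_x^{1/2}(\eta f)\|_2^2+c_\delta\,\|f\|_{-s,2}^2.
\end{equation}

For $r>0$ one checks by taking Fourier transforms that
\[
\Lambda^{-r}g(x)=\frac1{\Gamma(r)}\int_0^\infty y^{r-1}e^{-y}g(x+y)\,dy.
\]
Every power of $\Lambda$ is the product of such an operator and a differential
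operator $(1-\p_x)^n$. Hence $\Lambda^r$ preserves real functions, and for $g$ in
any Sobolev space $H^\sigma(\R)$ and all $a,r\in\R$
\begin{equation}\label{local}
g=0\ \text{ on }(a,\infty)\quad\Longrightarrow\quad
\Lambda^rg=0\ \text{ on }(a,\infty).
\end{equation}
In particular, if $\Lambda^sg\in L^2((a,\infty))$, then
$g_a=\Lambda^{-s}(1_{(a,\infty)}\Lambda^sg)$ satisfies
\begin{equation}\label{ga}
g_a=g\ \text{ on }(a,\infty),\qquad
\|g_a\|_{s,2}=\|\Lambda^sg\|_{L^2((a,\infty))}.
\end{equation}

\begin{lemma}\label{L1}
For $s\ge0$ and real $f\in H^\infty(\R)$,
\[
\int\phi\,f\,\hil\p_x^2f\,dx\le-\|D_x^{1/2}(\eta f)\|_2^2+c_s\,\|f\|_{-s,2}^2.
\]
\end{lemma}

\begin{proof}
The operator $\hil\p_x^2$ is skew symmetric, and
$\p_x^2(\phi f)=\phi\,\p_x^2f+2\eta\,\p_x(\eta f)$. Thus
\begin{align*}
2(\phi\hil\p_x^2f,f)&=(\phi\hil\p_x^2f-\hil\p_x^2(\phi f),f)\\
&=-2\|D_x^{1/2}(\eta f)\|_2^2-([\hil;\phi]\p_x^2f,f)
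-2([\hil;\eta]\p_x(\eta f),f).
\end{align*}
So it is enough to show, for $\psi\in\{\phi,\eta\}$ and an integer $N\ge s+2$,
that
\[
|([\hil;\psi]g,h)|\le c\,\|g\|_{-N,2}\|h\|_{-N,2}.
\]
Writing $g=(1-\p_x)^N\Lambda^{-N}g$, and likewise for $h$, we reduce this to
\begin{equation}\label{comm}
|([\hil;\psi]\p_x^jg,\p_x^lh)|\le c_{j,l}\,\|g\|_2\|h\|_2,
\qquad j,l\ge0,\quad g,h\in H^\infty(\R).
\end{equation}

This is clear if $j=l=0$. Otherwise we may assume by density that
$\widehat g,\widehat h\in C_0^\infty(\R\setminus\{0\})$. On the Fourier side the
kernel of $[\hil;\psi]$ is a multiple of
$(\sgn\xi-\sgn\zeta)\,\widehat\psi(\xi-\zeta)$. Only $\xi$ and $\zeta$ of opposite
signs contribute, and for these $0<|\xi|,|\zeta|\le|\xi-\zeta|$. The left hand
side of \eqref{comm} is therefore at most
\[
c\iint|\widehat{\psi^{(j+l)}}(\xi-\zeta)|\,|\widehat g(\zeta)|\,
|\widehat h(\xi)|\,d\zeta\,d\xi
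\le c\,\|\widehat{\psi^{(j+l)}}\|_1\|g\|_2\|h\|_2.
\]
The $L^1$ norm is finite because $\psi^{(j+l)}\in H^1(\R)$.
\end{proof}

The nonlinearity will enter the energy identity through
\[
R(w)=[\Lambda^s;w]\,\p_xw-\tfrac12\,\p_xw\,\Lambda^sw.
\]

\begin{lemma}\label{L2}
Let $s>3/2$ and let $w\in H^\infty(\R)$ be real, with $\|w\|_{3/2,2}\le M$. Put
$f=\Lambda^sw$ and $E=2+\int\phi f^2dx$. Then
\[
\int\phi\,R(w)^2\,dx\le c\,\big(E\log E+\|\eta f\|_2^2\big),\qquad c=c(s,M).
\]
\end{lemma}

\begin{proof}
\underline{The whole line.} Let $g,h\in H^{s+1}(\R)$. The mean value inequality
gives
\[
|(1-i\xi)^s-(1-i\zeta)^s|\,|\zeta|
\le c\,\big(|\xi-\zeta|\langle\zeta\rangle^s
+\langle\xi-\zeta\rangle^s|\zeta|\big).
\]
By Plancherel's identity and Young's inequality,
\begin{equation}\label{bil}
\begin{split}
\|[\Lambda^s;h]\p_xg\|_2&+\|\p_xh\,\Lambda^sg\|_2\\
&\le c\,\big(\|\widehat{\p_xh}\|_1\|g\|_{s,2}
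+\|h\|_{s,2}\|\widehat{\p_xg}\|_1\big).
\end{split}
\end{equation}
For $L\ge1$, the Cauchy-Schwarz inequality on $|\xi|\le L$ and on $|\xi|>L$ yields
\[
\|\widehat{\p_xg}\|_1^2\le c\,\|g\|_{3/2,2}^2\log(1+L)
+c\,L^{3-2s}\|g\|_{s,2}^2.
\]
Choosing $L^{2s-3}=2+\|g\|_{s,2}^2$, and $h=g$ in \eqref{bil}, we get
\begin{equation}\label{line}
\|R(g)\|_2^2\le c\,(1+\|g\|_{3/2,2}^2)\,\|g\|_{s,2}^2\,\log(2+\|g\|_{s,2}^2).
\end{equation}

\noindent\underline{Half-lines.} Fix an integer $n\ge s+1$, and let
$\lambda_1,\dots,\lambda_n$ solve the Vandermonde system
$\sum_j\lambda_j(-j)^l=1$, $0\le l<n$. Given $a>0$, set $Pg(x)=g(x)$ for $x>a$ and
\[
Pg(x)=\sum_{j=1}^n\lambda_j\,g(a+j(a-x))\qquad\text{for }x<a.
\]
The derivatives of order less than $n$ match at $x=a$. So $P$ is bounded on
$L^2(\R)$ and on $H^n(\R)$, and by interpolation on $H^{3/2}(\R)$ and $H^s(\R)$,
with norms independent of $a$. Let $F(a)=\int_a^\infty f^2dx$. By \eqref{ga} we
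have $Pw=Pw_a$, whence
\[
\|Pw\|_{3/2,2}\le c\,M,\qquad \|Pw\|_{s,2}^2\le c\,F(a).
\]
By \eqref{local}, $R(w)=R(Pw)$ on $(a,\infty)$. Thus \eqref{line} with $g=Pw$
gives
\begin{equation}\label{halfline}
\int_a^\infty R(w)^2\,dx\le c\,F(a)\log(2+F(a)).
\end{equation}

\noindent\underline{The weight.} Since $\phi$ is nondecreasing,
$\phi(a)(2+F(a))\le E$, that is,
\[
\log(2+F(a))\le\log E+\frac1a.
\]
We multiply \eqref{halfline} by $\phi'(a)$ and integrate in $a>0$. Fubini's
theorem and the identity $\int_0^x\phi'(a)\,a^{-1}da=(1+1/x)\phi(x)$ lead to
\begin{align*}
\int\phi\,R(w)^2\,dx
&\le c\int_0^\infty\phi'(a)\Big(\log E+\frac1a\Big)F(a)\,da\\
&=c\int_0^\infty\Big(\log E+1+\frac1x\Big)\phi\,f^2\,dx.
\end{align*}
The lemma follows, because $E\ge2$ and $\phi/x\le\phi+\phi/x^2=\phi+\eta^2$.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{Th2}]
Suppose first that $u_0\in H^\infty(\R)$, and let $M$ be a bound for
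$\|u(t)\|_{3/2,2}$ on $[0,T]$. Put $w(x,t)=u(x-vt,t)$. Then $f=\Lambda^sw$
satisfies $\|f\|_{-s,2}=\|w\|_2\le M$ and
\[
\p_tf=\hil\p_x^2f-(v+w)\,\p_xf-[\Lambda^s;w]\,\p_xw.
\]
Let $E(t)=2+\int\phi f^2dx$. Multiplying by $\phi f$ and integrating by parts in
the transport term, we find that
\begin{equation}\label{energy}
\frac12E'=\underbrace{\int\phi f\,\hil\p_x^2f\,dx}_{A_1}
+\underbrace{\frac12\int(v+w)(\eta f)^2dx}_{A_2}
-\underbrace{\int\phi f\,R(w)\,dx}_{A_3}.
\end{equation}
Lemma \ref{L1}, the bound $\|w\|_\infty\le cM$, and Lemma \ref{L2} give
respectively
\begin{align*}
A_1&\le-\|D_x^{1/2}(\eta f)\|_2^2+c,\\
|A_2|&\le c\,\|\eta f\|_2^2,\\
|A_3|&\le E+\int\phi\,R(w)^2dx\le c\,E\log E+c\,\|\eta f\|_2^2,
\end{align*}
with $c=c(s,v,M)$. By \eqref{interp} with $\delta$ small, any fixed multiple of
$\|\eta f\|_2^2$ is bounded by $\frac12\|D_x^{1/2}(\eta f)\|_2^2+c$. Therefore
\begin{equation}\label{ode}
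E'+\|\eta f\|_{1/2,2}^2\le c\,E\log E.
\end{equation}
It follows that $\log E(t)\le e^{ct}\log E(0)$, where
$E(0)\le2+\|\Lambda^su_0\|_{L^2((0,\infty))}^2$. Integrating \eqref{ode} over
$[0,T]$ we obtain \eqref{main}.

For general $u_0$, take $\rho\in C_0^\infty((-1,0))$ with $\rho\ge0$ and
$\int\rho\,dx=1$. Let $\rho_\tau(x)=\tau^{-1}\rho(x/\tau)$ and
$u_0^\tau=\rho_\tau\ast u_0\in H^\infty(\R)$. On $(0,\infty)$ we have
$\Lambda^su_0^\tau=\rho_\tau\ast(1_{(0,\infty)}\Lambda^su_0)$, so
\[
\|\Lambda^su_0^\tau\|_{L^2((0,\infty))}\le\|\Lambda^su_0\|_{L^2((0,\infty))}.
\]
By Theorem A the solutions $u^\tau$ converge to $u$ in $C([0,T]:H^{3/2}(\R))$ as
$\tau\downarrow0$. Hence the corresponding $f^\tau$ satisfy \eqref{main} uniformly
for small $\tau$, and they converge to $f$ in $C([0,T]:H^{-s}(\R))$. Weak
compactness, of $f^\tau(t)$ in $L^2((0,\infty),\phi\,dx)$ for each $t$ and of
$\eta f^\tau$ in $L^2([0,T]:H^{1/2}(\R))$, gives \eqref{main} for $f$.
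\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
It remains only to pass between $\Lambda^s$ and the derivatives in the statement.
Let $s=m$ in case (i) and $s=m+1/2$ in case (ii). Fix $v,T,\epsilon,b$ and
translate so that $x_0=-\epsilon/2$. Then $\chi=\chi_{\epsilon,b}(\cdot-x_0)$ is
supported in $[\epsilon/2,\infty)$, and $\chi'$ is supported in
$I=[\epsilon/2,b]$. In terms of $w(x,t)=u(x-vt,t)$, the moving weight in
\eqref{int} and \eqref{half} becomes the fixed weight $\chi$.

\smallskip
\noindent\underline{The hypotheses.} Recall that if $g$ and $\p_x^mg$ are in
$L^2((0,\infty))$, then so are the intermediate derivatives \cite[Chapter 1]{LiMa}.
In case (i) this gives $\Lambda^mu_0\in L^2((0,\infty))$.

In case (ii) we use the hypothesis with the pair $(\epsilon/12,\epsilon/2)$. It
shows that $\p_x^mu_0$ agrees on $(0,\infty)$ with a function in $H^{1/2}(\R)$.
The lower derivatives of $u_0$ are then in $H^1((0,\infty))$, so $\Lambda^mu_0$
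also agrees on $(0,\infty)$ with a function in $H^{1/2}(\R)$. By \eqref{local},
$\Lambda^{m+1/2}u_0\in L^2((0,\infty))$.

Thus in both cases \eqref{main} holds for $f=\Lambda^sw$.

\smallskip
\noindent\underline{The first terms in \eqref{int} and \eqref{half}.} Let
$a=\epsilon/4$. By \eqref{ga} and \eqref{main}, $w(t)$ agrees on $(a,\infty)$ with
a function $w_a(t)$ such that
\[
\|w_a(t)\|_{s,2}^2\le e^{1/a}\int_0^\infty\phi f^2dx\le c,\qquad 0\le t\le T.
\]
Since $\chi\,\p_x^mw=\chi\,\p_x^mw_a$, this bounds $\int\chi(\p_x^mw)^2dx$ in case
(i) and $\|\chi\,\p_x^mw\|_{1/2,2}$ in case (ii).

\smallskip
\noindent\underline{The second terms.} Let $B=D_x^{1/2}\p_x^m\Lambda^{-s}$ in case
(i) and $B=\p_x^{m+1}\Lambda^{-s}$ in case (ii). We have to bound
$\int_0^T\|Bf\|_{L^2(I)}^2dt$. In view of \eqref{main} and of
$\|f\|_{-s,2}=\|u\|_2$, it suffices to prove that
\begin{equation}\label{pseudo}
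\|Bf\|_{L^2(I)}\le c\,\|\eta f\|_{1/2,2}+c\,\|f\|_{-s,2}.
\end{equation}

The symbol $\sigma$ of $B$ is continuous, smooth for $\xi\ne0$, and satisfies
$|\sigma^{(n)}(\xi)|\le c_n|\xi|^{1/2-n}$ for $|\xi|\ge1$ and $n\ge0$. Take
$\theta\in C_0^\infty((0,\infty))$ equal to $1$ near $I$. As $\theta/\eta$ is
smooth and compactly supported,
\[
\|B(\theta f)\|_2\le c\,\|\theta f\|_{1/2,2}\le c\,\|\eta f\|_{1/2,2}.
\]
Next, with a smooth cut-off, split $\sigma$ into a compactly supported part and a
smooth part supported in $|\xi|\ge1$. The convolution kernel of $B$ splits
accordingly as $K=K_0+K_1$. By Plancherel's identity $K_0\in H^\infty(\R)$ and
$x^{j+2}\p_x^jK_1\in L^2(\R)$ for all $j\ge0$. Hence every derivative of $K$ is
square integrable outside any neighborhood of the origin, and the functions
$(1-\theta)K(x-\cdot)$, $x\in I$, are bounded in $H^s(\R)$. For $x\in I$,
$B((1-\theta)f)(x)$ is the pairing of $f\in H^{-s}(\R)$ with this function, so
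\[
|B((1-\theta)f)(x)|\le c\,\|f\|_{-s,2}.
\]
This proves \eqref{pseudo} and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
The identity \eqref{energy} holds with $v\pm w^k$ in place of $v+w$ and with
\[
R(w)=\pm\big([\Lambda^s;w^k]\,\p_xw-\tfrac12\,\p_x(w^k)\,\Lambda^sw\big).
\]
By Young's inequality,
\[
\|\widehat{\p_x(g^k)}\|_1\le c\,\|\widehat g\|_1^{k-1}\|\widehat{\p_xg}\|_1,
\qquad
\|g^k\|_{s,2}\le c\,\|\widehat g\|_1^{k-1}\|g\|_{s,2},
\]
and $\|\widehat g\|_1\le c\|g\|_{3/2,2}$. So \eqref{bil} with $h=g^k$ gives
\eqref{line} with the factor $1+\|g\|_{3/2,2}^2$ raised to the power $k$. The rest
of the argument is unchanged, with the assumption on $u$ replacing Theorem A.
\end{proof}

\end{document}
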